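# Generalized Lyubeznik numbers in large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the generalized Lyubeznik numbers $\lambda^j_0$ of a singularity of bounded degree in large characteristic, provided that its non-$F$-rational locus has dimension at most one. In this range, an upper bound asked for by Katzman, Ma, Smirnov and Zhang, and by Hunter and Witt, holds and is an equality. We deduce that these invariants cannot increase under reduction modulo large primes. For singular loci of any dimension, we prove the same inequality for the composition factors supported on each branch of the singular locus. The main tool is a bound on the vanishing of Hasse invariants that is independent of $p$ and requires no ordinarity hypothesis.

## 1. Introduction

The purpose of this article is to determine how the generalized Lyubeznik numbers of a singularity depend on the characteristic.

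Let $k$ be an algebraically closed field, let $S=k[[x_1,\dots,x_n]]$, and let $R=S/I$ have dimension $d$. Núñez-Betancourt and Witt [NW14] introduced a family of invariants whose basic members are
$$\lambda^j_0(R)=\operatorname{length}_{D(S,k)}H^{n-j}_I(S).$$
They observed that for the generic determinant, $\lambda^d_0$ equals $1$ in characteristic $p>0$ and is at least $2$ in characteristic zero. Blickle [Bli01] had asked how such $D$-modules behave under reduction modulo $p$. Bitoun [Bit20] compared the two lengths for isolated hypersurface singularities.

In characteristic $p$, for a prime $P$ of $R$, let $\sigma^j_P(R)$ be the dimension of the Frobenius stable part of $H^{j-\dim R/P}_P(\widehat{R_P})$. Suppose that $R$ is equidimensional with $c$ minimal primes. Katzman, Ma, Smirnov and Zhang proved that $\lambda^d_0(R)=c+\sigma^d_m(R)$ if $R$ is $F$-rational away from $m$. For *graded* rings with one-dimensional non-$F$-rational locus, they proved the bound
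$$\lambda^d_0(R)\le c+\sigma^d_m(R)+\sum_{\dim R/P=1}\sigma^d_P(R)\tag{1.1}$$
[KMSZ18, Theorems 4.3 and 4.8]. They asked whether it holds for power series rings, and Hunter and Witt have recently returned to this question [HW26, Question 2.2.3].

The difficulty comes from completion. A simple $D$-module can split after completion, and wild ramification can then create composition factors with smaller support.

### 1.1. Main Results

**Theorem** (See Theorem 4.2). *Given $n$ and $N$, there exists $p_0$ with the following property. Let $p>p_0$, let $k=\overline{\mathbb F}_p$, and let $I\subset S$ be generated by polynomials of degree at most $N$. Suppose that $R=S/I$ is equidimensional of dimension $d\ge2$, and that its non-$F$-rational locus has dimension at most one. Then for every $j$,*
$$\lambda^j_0(R)=c\,\delta_{jd}+\sigma^j_m(R)+\sum_{\dim R/P=1}\sigma^j_P(R).$$

Thus (1.1) holds in large characteristic without a grading, and it is an equality.

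**Theorem** (See Theorems 5.2 and 6.2). *Let $R$ be the completed local ring of a reduced equidimensional complex variety $X$ of dimension $d\ge2$, and let $R_s$ be a general reduction to positive characteristic.*

1. *If $X$ has rational singularities outside a curve, for example if $X$ is a normal threefold, then $\lambda^j_0(R_s)\le\lambda^j_0(R)$ for every $j$.*
2. *For arbitrary $X$, the number of composition factors supported on any given branch of a component of $\operatorname{Sing}X$ does not increase under reduction.*

Part (2) follows from a theorem on local monodromy, valid in all dimensions (see Theorem 6.1). It bounds the length of the mod $p$ étale cohomology of a family, over the fraction field of a complete local ring, by the length of the Gauss–Manin connection over the corresponding field.

All of these results rest on Theorem 3.2. It says that in a semistable family, the determinant of Frobenius on the stable part of $R^if_*\mathcal O$ vanishes to an order bounded independently of $p$. Differential equations were used to control Hasse invariants by Igusa [Igu58] for elliptic curves and by Ogus [Ogu01] for Calabi–Yau families, and the last step of our proof follows their idea. The new issue is that Frobenius may have a kernel at the generic point.

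We do not prove $\lambda^j_0(R_s)\le\lambda^j_0(R)$ for all singularities. Factors supported strictly inside a singular locus of dimension at least two are not controlled in general. We also do not treat iterated local cohomology, and our $p_0$ is not effective.

### 1.2. Outline

Section 2 gives background on Cartier modules and on reduction modulo $p$. Section 3 proves the estimate on Hasse invariants. Section 4 proves the formula for $\lambda^j_0$, and Section 5 compares it with characteristic zero. Section 6 treats local monodromy and singular loci of higher dimension.

## 2. Preliminaries

### 2.1. Methods in positive characteristic

Let $k$ be algebraically closed of characteristic $p>0$, and put $D=D(S,k)$. A *Cartier module* is a finitely generated module $Q$ with an additive map $C$ such that $C(a^pu)=aC(u)$. We use the following facts from [Lyu97, BB11].

- The images $C^eQ$ stabilize to a submodule $\underline Q$. A Cartier module with surjective $C$ has radical annihilator.
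- An exact functor $\mathcal M$ identifies Cartier $S$-modules, modulo nilpotent ones, with $F$-finite $F$-modules. By composition factors of $Q$ we mean those of $\mathcal M(Q)$.
- The Matlis dual $\omega^j_R$ of $H^j_m(R)$ is a Cartier module, and $\mathcal M(\omega_R^j)=H^{n-j}_I(S)$.
- A simple $F$-finite $F$-module is a direct sum of simple $D$-modules, all with the same support [Lyu97, Theorem 5.6].
- Let $\sigma_P(Q)$ be the number of copies of $E(S/P)$ in the largest quotient $F$-module of $\mathcal M(Q)_P$ supported at $P$. Then $\sigma_P(\omega^j_R)=\sigma^j_P(R)$ [Lyu97, Proposition 4.10].

If $R$ is reduced and equidimensional, and $\tau\subset\omega^d_R$ is the parameter test module, then $\mathcal M(\tau)$ is a direct sum of $c$ simple $D$-modules of dimension $d$ [Bli04].

We also use Lang's theorem [Kat73, §4.1]. Let $K$ be an $F$-finite field with separable closure $K^s$, and let $H$ be a finite-dimensional $K$-vector space with a $p$-linear map $F$. The $F$-fixed vectors of $H\otimes K^s$ form a Galois representation $V$ over $\mathbb F_p$, which is exact in $H$. An $\mathbb F_p$-basis of $V$ is a $K^s$-basis of the stable part of $H\otimes K^s$.

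The space $Q=\operatorname{Hom}_K(H,\omega_K)$ is a Cartier module under $(Cu)(h)=C(u(Fh))$, and every Cartier module over $K$ has this form. Then $V$ is the space of $K$-linear maps $Q\to\omega_{K^s}$ that commute with $C$. Their common kernel is the largest nilpotent submodule of $Q$.

### 2.2. Counting composition factors

**Lemma 2.1.** *Let $P$ be a minimal prime of $\operatorname{Supp}\mathcal M(Q)$, and let $V_P$ be the Galois representation attached to $\underline Q_P$. The number of $D$-module composition factors of $\mathcal M(Q)$ with support $\mathcal V(P)$ is the length of $V_P\otimes k$. If $\dim S/P=1$, this number is $\sigma_P(Q)$.*

*Proof.* Localization at $P$ takes these factors to simple $D(S_P)$-modules and kills the others. Over the strict henselization of $S_P$, the module $\mathcal M(Q)$ becomes $E\otimes_{\mathbb F_p}V_P^\vee$, where $E$ is the injective hull of the residue field $\kappa(P)^s$. The $D$-module $E$ is simple, with endomorphism ring $\bigcap_e(\kappa(P)^s)^{p^e}=k$. Hence submodules of $\mathcal M(Q)_P$ correspond to Galois stable subspaces of $V_P^\vee\otimes k$.

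If $\dim S/P=1$, then $\kappa(P)\cong k((t))$. Its Galois group is an extension of an abelian prime-to-$p$ group by a pro-$p$ group. So its irreducible representations over $k$ with finite image have dimension one. ∎

**Definition 2.2.** Let $Q$ be a Cartier module with support of dimension at most one. We call $Q$ *$\delta$-free* if it has no composition factor supported at the closed point. We call $Q$ *good* if $\mathcal M(Q)$ has a $\delta$-free $F$-submodule whose quotient is supported at the closed point.

The class of $\delta$-free modules is closed under subquotients and extensions. The class of good modules is closed under subquotients, and a module is good if it has a good submodule of finite colength.

If $Q$ is good, it has exactly $\sigma_m(Q)$ factors supported at $m$. By Lemma 2.1,
$$\operatorname{length}_D\mathcal M(Q)=\sigma_m(Q)+\sum_{\dim S/P=1}\sigma_P(Q)\qquad\text{for good }Q.\tag{2.1}$$

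**Lemma 2.3.** *Let $Q$ be a torsion-free Cartier module over $O=k[[t]]$, and let $K=k((t))$. Suppose that every $O$-linear map $\ell:Q\to\omega_{K^s}$ commuting with $C$ takes values of the form $a\,dt/t$, with $a$ of positive valuation. Then $Q$ is $\delta$-free.*

*Proof.* Let $V$ be the space of these maps. For a suitable $q=p^e$, the space $V\otimes\mathbb F_q$ has a basis $\ell_1,\dots,\ell_\rho$ in which the Galois action is triangular, with tame characters on the diagonal. The $\ell_i$ commute with $C^e$ and satisfy the same valuation condition.

Put $Q_i=\ker\ell_1\cap\dots\cap\ker\ell_i$. Then $Q_\rho$ is nilpotent. The Galois group acts on $\ell_i(Q_{i-1})$ through a character, so
$$Q_{i-1}/Q_i\cong t^\beta O\,\frac{dt}{t}\qquad\text{for some positive }\beta\in\tfrac1{q-1}\mathbb Z .$$
For $\gamma\in\beta+\mathbb Z$, the operator $C^e$ maps $t^\gamma O\,dt/t$ onto $t^{\gamma'}O\,dt/t$, where $\gamma'$ is the least element of $\beta+\mathbb Z$ with $\gamma'\ge\gamma/q$. Starting from any positive $\gamma$, iteration reaches the least positive element of $\beta+\mathbb Z$.

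So all nonzero $C^e$-submodules of $Q_{i-1}/Q_i$ have the same stable image, and $Q_{i-1}/Q_i$ is simple up to nilpotents. Hence $Q$ has no non-nilpotent subquotient of finite length. ∎

### 2.3. Reduction modulo $p$

We spread complex data out over a finitely generated subring $A\subset\mathbb C$, which we enlarge as needed and take to be smooth over $\mathbb Z$. A *reduction* is a ring map $s:A\to k$ to an algebraically closed field of positive characteristic. A statement holds for *general* $s$ if it holds whenever $s$ does not kill some fixed nonzero element of $A$. In Section 3 the field $k$ is arbitrary. In Sections 4–6 we take $k=\overline{\mathbb F}_p$.

For general $s$, the cohomology of fixed coherent sheaves commutes with reduction. In particular, a fixed resolution $\pi:Y\to X$ satisfies $R^a\pi_*\omega_{Y_s}=0$ for $a>0$. Moreover, $\pi_*\omega_{Y_s}$ is the parameter test module of $X_s$ [Har01, Smi00].

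We use ultraproducts as in [Sch10]. Suppose that a statement fails on a Zariski dense set of reductions $s:A\to\overline{\mathbb F}_p$. Choose an ultrafilter on this set that contains all nonempty open subsets. The ultraproduct of the fields is isomorphic to $\mathbb C$ as an $A$-algebra. Families of power series, and of polynomials of bounded degree, then have coefficientwise limits over $\mathbb C$. A polynomial identity holds in the limit if and only if it holds for almost all $s$.

## 3. A Key Estimate

**Hypothesis 3.1.** Let $f:\mathcal X\to B$ be a morphism from a smooth projective complex variety to a smooth projective curve, whose fibers are reduced with simple normal crossings. Fix $i\ge 0$ and a point $b\in B$ with local parameter $t$. Put
$$H=R^if_*\mathcal O_{\mathcal X},\qquad \mathcal H=R^if_*\Omega^\bullet_{\mathcal X/B}(\log),$$
and let $\operatorname{pr}:\mathcal H\to H$ be the natural map.

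We need three standard facts.

**(a)** The Hodge sheaves are locally free, and the Hodge spectral sequence degenerates. The bundle $\mathcal H$ is the canonical extension of the Gauss–Manin connection, with nilpotent residues [Ste76]. Its tensor powers are semisimple [Del71, 4.2.6].

**(b)** For general $s$, the conjugate spectral sequence degenerates. Its edge map $\iota:F^*H_s\to\mathcal H_s$ is a horizontal inclusion of a subbundle, and $\operatorname{pr}\circ\iota$ is the Frobenius of $H_s$ [Ill90].

**(c)** Lift $s$ to a map $A\to W=W(k)$. Then $\mathcal H_W$ is a logarithmic $F$-crystal. That is, for each local logarithmic lift $\Phi$ of Frobenius there is a horizontal map $\varphi:\Phi^*\mathcal H_W\to\mathcal H_W$ reducing to $\iota\circ F^*\!\operatorname{pr}$. These maps agree under the Taylor isomorphisms between different lifts [Fal89, HK94].

Let $\overline H\subset H_s$ be the subbundle whose generic fiber is the Frobenius stable part. We call the determinant of $F^*\overline H\to\overline H$ the *Hasse invariant*. It is nonzero by construction.

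**Theorem 3.2.** *There is a constant $\nu$ such that, for general $s$, the Hasse invariant vanishes at $b$ to order at most $\nu$.*

*Proof.* The rank $\rho$ of $\overline H$ takes finitely many values, so we may fix it and assume $\rho\ge1$. Put $\mathcal W=\mathcal H^{\otimes\rho}$, and keep the names $\operatorname{pr},\iota,\varphi$ for their tensor powers.

By (a), we can write $\mathcal W=\bigoplus_a\mathcal S_a\otimes A^{m_a}$, where the $\mathcal S_a$ are absolutely simple and pairwise nonisomorphic over $\operatorname{Frac}A$. Over $k$ or $W$, call a subbundle *special* if it equals $\bigoplus_a\mathcal S_a\otimes V_a$ with each $V_a$ a direct summand. Over any field containing $A$, every saturated horizontal subsheaf of $\mathcal W$ has this form. In particular, this applies to the largest horizontal subbundle $\mathcal U\subset\ker(\operatorname{pr})$ in characteristic zero. We spread $\mathcal U$ out as a special subbundle.

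*Step 1: a rank inequality.* For a special subbundle $\mathcal E\subset\mathcal W_s$, let $\Psi(\mathcal E)$ be the smallest special subbundle containing $\iota(F^*\!\operatorname{pr}\mathcal E)$. We claim that
$$\operatorname{rank}\Psi(\mathcal E)\le\operatorname{rank}\mathcal E-\operatorname{rank}(\mathcal E\cap\mathcal U_s).\tag{3.1}$$

Choose the lift $A\to W$ to be injective. This is possible because $A$ is smooth, and étale coordinates can be lifted to algebraically independent elements of $W$. Choose a special complement $\mathcal E'$ to $\mathcal E\cap\mathcal U_s$ in $\mathcal E$, and lift it to a special subbundle $\mathcal E'_W$.

By (c), the sheaves $\varphi(\Phi^*\mathcal E'_W)$ glue to a horizontal coherent subsheaf of $\mathcal W_W$ on the formal curve. Its rank is at most $\operatorname{rank}\mathcal E'$. It is algebraic by Grothendieck's existence theorem, so its saturation over $W[1/p]$ is $\bigoplus_a\mathcal S_a\otimes V_a$ for some subspaces $V_a$.

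Intersecting each $V_a$ with $W^{m_a}$ and reducing modulo $p$ gives a special subbundle of rank at most $\operatorname{rank}\mathcal E'$. It contains $\iota(F^*\!\operatorname{pr}\mathcal E')$. Since $\operatorname{pr}\mathcal E'=\operatorname{pr}\mathcal E$, this proves (3.1).

*Step 2: the stable line avoids $\mathcal U_s$.* The subbundles $\mathcal E_r=\Psi^r(\mathcal W_s)$ decrease, so they stabilize to some $\mathcal E_\infty$. By (3.1), $\mathcal E_\infty\cap\mathcal U_s=0$. Both subbundles are special, so their fibers at $b$ also meet in zero.

Let $L=\bigwedge^\rho\overline H$, embedded in $H_s^{\otimes\rho}$ as a line subbundle by antisymmetrization. At the generic point, $L=\operatorname{pr}\iota(F^*L)$. If $\iota(F^*L)\subset\mathcal E_r$, then $L\subset\operatorname{pr}\mathcal E_r$ generically, and hence $\iota(F^*L)\subset\mathcal E_{r+1}$. By induction, $\iota(F^*L)\subset\mathcal E_\infty$.

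Let $w$ generate $L$ near $b$, and put $\kappa=\iota(1\otimes w)$. By (b), the section $\kappa$ is horizontal and $\kappa(b)\neq0$. Therefore $\kappa(b)\notin\mathcal U_s(b)$. Also $\operatorname{pr}\kappa=aw$, where $a$ is the Hasse invariant.

*Step 3: a zero estimate.* Let $\theta=\nabla_{t\,d/dt}$. In characteristic zero, the subbundle $(H^{\otimes\rho})^\vee\subset\mathcal W^\vee$ generates the annihilator $\mathcal U^\perp$ generically under $\theta$. Hence there are $\nu$ and $r$ such that, near $b$,
$$t^\nu\,\mathcal U^\perp\subset\sum_{l\le r}\mathcal O_B\cdot\theta^l(H^{\otimes\rho})^\vee .$$
This inclusion persists for general $s$.

Suppose that $t^{\nu+1}$ divides $a$. For every $\xi\in(H_s^{\otimes\rho})^\vee$ and every $l$, the function $\langle\theta^l\xi,\kappa\rangle=(t\,d/dt)^l\langle\xi,\kappa\rangle$ is then divisible by $t^{\nu+1}$. So $\kappa(b)$ is annihilated by $\mathcal U_s^\perp$, which contradicts Step 2. ∎

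**Corollary 3.3.** *Let $K=k((t))$, with valuation $v$ extended to $K^s$. For general $s$, every $F$-fixed vector $h\in H_s\otimes K^s$ satisfies*
$$v(h)\ge-\frac{\nu}{p-1}\qquad\text{and}\qquad v(\iota(1\otimes h))\ge-2\nu .$$
*Here the valuation of a vector is the least valuation of its coordinates in a basis at $b$.*

*Proof.* The vector $h$ lies in $\overline H\otimes K^s$. In a basis of $\overline H$, it satisfies $h=Gh^{(p)}$, where $G$ is an integral matrix with $v(\det G)\le\nu$. Multiplying by the adjugate of $G$ gives $v(h)\le\nu+p\,v(h)$. For the second bound, $v(\iota(1\otimes h))=p\,v(h)$. ∎

**Theorem 3.4.** *Let $g:Y\to B$ be a dominant projective morphism from a smooth irreducible complex variety to a smooth curve. Let $t$ be a nonconstant function on $B$ vanishing at a point $b$. For general $s$ and every $a$, the completion of $R^ag_*\omega_{Y_s}$ at $b$ is $\delta$-free as a Cartier module over $k[[t]]$.*

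*Proof.* We may assume that $Y$ and $B$ are projective. Semistable reduction [KKMS73] gives a finite cover $B'\to B$, a morphism $f:\mathcal X\to B'$ as in Hypothesis 3.1, and a compatible generically finite surjection $\mu:\mathcal X\to Y$.

For general $s$, the degree of $\mu$ is invertible and $R^l\mu_*\omega_{\mathcal X_s}=0$ for $l>0$. Pullback and trace of top forms commute with $C$. So our module is a direct summand of the sum, over the points $b'$ above $b$, of the completions $Q'$ of $R^af_*\omega_{\mathcal X_s}$ at $b'$.

By duality, $Q'$ is the completion of $\mathcal{H}om(H_s,\omega_{B'})$, where $H=R^{\dim Y-1-a}f_*\mathcal O_{\mathcal X}$. In particular, $Q'$ is torsion-free. Let $t'$ be a parameter at $b'$. For large $p$, the extension $k((t'))/k((t))$ is tame, so $dt/t$ is a unit multiple of $dt'/t'$.

A map $\ell$ as in Lemma 2.3 is a sum, over the embeddings of $k((t'))$ in $k((t))^s$, of evaluations at fixed vectors $h$. By Corollary 3.3, each value $u(h)$ is $dt'/t'$ times an element of $t'$-adic valuation at least $1-\nu/(p-1)$. This is positive for large $p$, so Lemma 2.3 applies. ∎

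## 4. Generalized Lyubeznik Numbers in Large Characteristic

From now on, $X\subset\mathbb A^n_{\mathbb C}$ is reduced and equidimensional of dimension $d\ge2$, and contains the origin. We write $R$ and $R_s$ for the completed local rings of $X$ and $X_s$ at the origin. For general $s$, they have the same number $c$ of minimal primes, namely the number of points above the origin in the normalization.

**Theorem 4.1.** *Suppose that near the origin, $X$ has rational singularities outside a curve. Then for general $s$ and every $j$,*
$$\lambda^j_0(R_s)=c\,\delta_{jd}+\sigma^j_m(R_s)+\sum_{\dim R_s/P=1}\sigma^j_P(R_s).\tag{4.1}$$

*Proof.* Put $Q^j=\omega^j_{R_s}$ for $j\neq d$, and $Q^d=\omega^d_{R_s}/\tau$. The module $\mathcal M(\tau)$ contributes $c$ simple factors of dimension $d\ge2$, and these do not affect the numbers $\sigma$. By (2.1), it suffices to show that each $Q^j$ is good.

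Shrink $X$, and choose a reduced curve $\Gamma$ through the origin outside which $X$ has rational singularities. Choose a projective resolution $\pi:Y\to X$ such that $E=\pi^{-1}(\Gamma)_{\rm red}$ is a simple normal crossing divisor. After shrinking again, every stratum of $E$ either maps to the origin or dominates a component of $\Gamma$.

Let $E_h$ be the sum of the components of $E$ that dominate a component of $\Gamma$. By blowing up the strata of $E_h$ that map to the origin, we may assume that there are none. We now work modulo $p$, and complete all direct images at the origin.

*Step 1: each $R^a\pi_*\omega_E$ is good.* Every stratum $Y'$ of $E_h$ maps onto the normalization of a component of $\Gamma$. Apply Theorem 3.4, with $t$ a linear function that is nonconstant on each component of $\Gamma$. It shows that $R^a\pi_*\omega_{Y'}$ is $\delta$-free over $k[[t]]$, and hence over $S$.

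The residue sequences commute with $C$. They show that every composition factor of $R^a\pi_*\omega_{E_h}$ occurs in some $R^{a'}\pi_*\omega_{Y'}$. So $R^a\pi_*\omega_{E_h}$ is $\delta$-free.

The cokernel of $\omega_{E_h}\to\omega_E$ lies over the origin. Hence the cokernel of $R^a\pi_*\omega_{E_h}\to R^a\pi_*\omega_E$ has finite length, and $R^a\pi_*\omega_E$ is good. The same argument with the normalization of $\Gamma$ shows that $\omega_\Gamma$ is good.

*Step 2: comparison with $\omega^j$.* The map $I_\Gamma\to R\pi_*\mathcal O_Y(-E)$ commutes with Frobenius and is an isomorphism outside $\Gamma$. For every $l$, a high power of Frobenius on the target factors through $R\pi_*(I_\Gamma^l\mathcal O_Y)$. By the Artin–Rees lemma for proper direct images, Frobenius is therefore nilpotent on the cohomology of the cone.

Let $T^j$ be the Matlis dual of $H^j_m(I_\Gamma)$. By duality, $T^j$ is isomorphic, up to nilpotents, to $R^{d-j}\pi_*\omega_Y(E)$. Since $R^a\pi_*\omega_Y=0$ for $a>0$, and $\pi_*\omega_Y=\tau$, we obtain isomorphisms up to nilpotents
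$$T^j\sim R^{d-j}\pi_*\omega_E\quad(j<d),\qquad T^d/\tau\sim\pi_*\omega_E.\tag{4.2}$$

The sequence $0\to I_\Gamma\to\mathcal O_X\to\mathcal O_\Gamma\to0$ gives an exact sequence $\omega^j_\Gamma\to\omega^j_{R_s}\to T^j$. Here $\omega^j_\Gamma=0$ unless $j=1$. So for $j\ne1$, the module $Q^j$ embeds in one of the modules in (4.2), and it is good by Step 1.

For $j=1$, the module $R^{d-1}\pi_*\omega_E$ has finite length, because the fibers of $E$ away from the origin have dimension at most $d-2$. Up to nilpotents, $Q^1$ thus contains a quotient of $\omega_\Gamma$ with finite colength. Hence it is good. ∎

**Theorem 4.2.** *Given $n$ and $N$, there exists $p_0$ such that (4.1) holds for every ring $\overline{\mathbb F}_p[[x_1,\dots,x_n]]/I$ satisfying the following conditions:*

1. *$p>p_0$, and $I$ is generated by polynomials of degree at most $N$;*
2. *the ring is equidimensional of dimension at least two;*
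3. *its non-$F$-rational locus has dimension at most one.*

*Proof.* Such ideals are parametrized by a scheme of finite type over $\mathbb Z$. Suppose there are counterexamples in infinitely many characteristics. Then they are dense in some integral affine subscheme $\operatorname{Spec}A$ that is flat over $\mathbb Z$.

Embed $A$ in $\mathbb C$, and let $X$ be the reduced zero set of the corresponding ideal. Both sides of (4.1) depend only on the radical of $I$. By constructibility, $X$ is equidimensional of dimension at least two near the origin.

The non-rational locus of $X$ is the locus where $X$ is not Cohen–Macaulay or $\pi_*\omega_Y\neq\omega_X$. These conditions commute with general reduction, and neither occurs at an $F$-rational point [Smi97]. So this locus has dimension at most one at the origin. Theorem 4.1 now gives (4.1) for general $s$, a contradiction. ∎

**Example 4.3.** Let $X$ be defined by $x^3+y^3+z^3+txyz$. For large $p$, the module $Q^3$ is $k[[t]]$, with the Cartier operator twisted by the Hasse polynomial of this pencil of cubics. That polynomial has order at most one at $t=0$. Hence $\sigma^3_m=0$, the $t$-axis contributes $\sigma^3_P=1$, and $\lambda^3_0(R_s)=2$. This holds whether or not the Fermat cubic is supersingular. In characteristic zero, the first cohomology of the cubic contributes two factors along the axis, and $\lambda^3_0(R)=3$.

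## 5. Comparison with Characteristic Zero

Let $M=H^{n-j}_{I_X}(\mathbb C[x])$, let $M_s$ be the corresponding module in characteristic $p$, and let $D_{\mathbb C}$ be the Weyl algebra. For an irreducible subvariety $Z$ with ideal $\mathfrak p$, let $\mu_Z$ be the sum of the Bass numbers at $\mathfrak p$ of the composition factors of $M$ with support $Z$.

**Lemma 5.1.** *Suppose that $0\in Z$. For general $s$, every branch $P$ of $Z_s$ at the origin satisfies $\sigma^j_P(R_s)\le\mu_Z$.*

*Proof.* Suppose not, and pass to an ultraproduct as in Section 2.3. Let $f_1,\dots,f_r$ generate $I_X$, and let $G$ be their Koszul cohomology in degree $n-j$. Then $\mathcal M(G_s)=M_s$. The Cartier operator on $G_s$ is induced by the maps $u\mapsto C(f_J^{p-1}u)$, where $f_J=\prod_{l\in J}f_l$.

We use the degree estimate of [BMS08]. Fix generators $z$ of the module of cocycles. For $q=p^e$, the module $C^eG_s$ is generated by the classes of the cocycles $C^e(f_J^{q-1}x^\alpha z)$ with $0\le\alpha_l<q$. Their degrees are at most $n+\deg z+\sum_l\deg f_l$. Hence $\underline G_s$ has a bounded number of generators $u_{1,s},\dots,u_{h,s}$ of bounded degree.

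Let $u_1,\dots,u_h\in M$ be the images of their limits, and let $G'$ be the $\mathbb C[x]$-module they span. The subquotient $N=D_{\mathbb C}G'/D_{\mathbb C}\mathfrak pG'$ of $M$ is supported on $Z$. The image of $G'$ in $N$ is killed by $\mathfrak p$, so its rank on $Z$ is at most $\mu_Z$.

Therefore there are relations
$$\sum_a\phi_{la}u_a\in D_{\mathbb C}\,\mathfrak pG'$$
whose polynomial coefficient matrix has corank at most $\mu_Z$ modulo $\mathfrak p$. Each relation amounts to finitely many polynomial identities in the Čech complex. So the relations, and the bound on the corank, hold for almost all $s$.

Let $L$ be the largest quotient $F$-module of $(\widehat{M_s})_P$ supported at $P$. The image of $(\widehat{\underline G_s})_P$ in $L$ has finite length and surjective Cartier operator, so it is killed by $P$. It is a root of $L$, so its dimension over $\kappa(P)$ is $\sigma^j_P(R_s)$. The right sides of our relations map to zero in $L$. Hence $\sigma^j_P(R_s)\le\mu_Z$ for almost all $s$, a contradiction. ∎

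**Theorem 5.2.** *Suppose that near the origin, $X$ has rational singularities outside a curve. Then $\lambda^j_0(R_s)\le\lambda^j_0(R)$ for general $s$ and every $j$.*

*Proof.* We match the terms of (4.1) with composition factors of $\widehat M$ having different supports.

If $j=d$, each of the $c$ branches of $X$ supports a factor of $\widehat M$. By Lemma 5.1 with $Z=\{0\}$, at least $\sigma^j_m(R_s)$ factors are supported at the origin.

By the proof of Theorem 4.1, the remaining nonzero terms come from branches of components $Z$ of $\Gamma$. The branches of $Z$ and of $Z_s$ correspond for general $s$. The composition factors of $M$ are regular holonomic [HTT08], and a regular connection over $\mathbb C((t))$ has a full flag of subconnections. By Kashiwara's equivalence, each branch of $Z$ therefore supports at least $\mu_Z$ factors of $\widehat M$. Lemma 5.1 completes the proof. ∎

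## 6. Local Monodromy and Singular Loci of Higher Dimension

Let $Z$ be a normal affine complex variety of dimension $e\ge1$, let $z\in Z$, and let $U\subset Z$ be smooth and dense open. Put $K_z=\operatorname{Frac}\widehat{\mathcal O}_{Z,z}$, and define $K_{z,s}$ in the same way for $Z_s$.

Let $\mathcal X^-$, $\mathcal X$ and $\mathcal X^+$ be smooth and projective over $U$. Suppose that integral combinations of $U$-morphisms induce a complex
$$H^w(\mathcal X^-)\to H^w(\mathcal X)\to H^w(\mathcal X^+)$$
in relative de Rham cohomology, in relative cohomology of $\mathcal O$, and in the $\mathbb F_p$-cohomology of the geometric generic fibers modulo $p$. Denote the middle cohomology in these three theories by $\mathcal H$, $H$ and $V_s$. Let $\mathcal U$ be the largest subconnection of $\mathcal H$ that maps to zero in $H$. The basic case is $\mathcal X^\pm=\varnothing$.

**Theorem 6.1.** *For general $s$, the length of $V_s\otimes k$ as a representation of the Galois group of $K_{z,s}$ is at most the length of the connection $(\mathcal H/\mathcal U)\otimes K_z$.*

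*Proof.* By Hodge theory, $\mathcal H\to H$ is surjective. Shrink $U$ so that all sheaves are locally free and commute with reduction.

Let $\mathbb L$ be a separable closure of $K_{z,s}$. By the Artin–Schreier sequence, $V_s$ is the space of fixed vectors in $H_s\otimes\mathbb L$. The maps $h\mapsto\iota(1\otimes h)$ are functorial. They induce a Galois equivariant $k$-linear map $\kappa$ from $V_s\otimes k$ to the horizontal vectors of $\mathcal H_s\otimes\mathbb L$, such that $\kappa(h)$ maps to $h$.

Choose a finite map $y=(y_1,\dots,y_e):Z\to\mathbb A^e$ with $y(z)=0$, and trivialize top forms by $dy$. Let $v$ be an extension to $\mathbb L$ of the $(y)$-adic valuation of $k[[y]]$.

We fix two lattices over $A$. The first is a coherent $\mathcal O_Z$-lattice $Q$ in $\omega_U\otimes H^\vee$ whose general reductions are stable under $C$. To construct it, take a smooth model of $\mathcal X$ that is projective over $Z$, and pass to the appropriate subquotient of a higher direct image of its canonical sheaf. The second is a coherent lattice $\mathcal N$ in $\mathcal H^\vee$ containing $Q$. Hats denote completion at $z$.

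*Step 1: bounded poles.* We claim that there is a constant $\gamma$ such that, for general $s$,
$$v(\langle\xi,\kappa(h)\rangle)\ge-\gamma\qquad\text{for all }\xi\in\widehat{\mathcal N}_s,\ h\in V_s\otimes k.\tag{6.1}$$

Put $T=(y_2/y_1,\dots,y_e/y_1)$. The $(y)$-adic valuation of $k(y)$ is the $y_1$-adic valuation of $k(T)(y_1)$. View $Z$ birationally as a curve over $\operatorname{Frac}A[T]$, and apply semistable reduction to $\mathcal X$ over the algebraic closure of this field. For general $s$, the algebraic closure of $k(T)$ is a general reduction of these data. So Corollary 3.3 applies at each of the finitely many points above $y_1=0$.

Fixed vectors of $H_s$ lift to fixed vectors in the cohomology of $\mathcal X_s$. Generators of $\mathcal N$ lift to fixed rational functionals on the de Rham cohomology of $\mathcal X$, and these have bounded poles. This gives (6.1) for the generators of $\mathcal N$, and hence for all of $\widehat{\mathcal N}_s$.

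*Step 2: a witness for each strict inclusion.* Let $V'\subsetneq V''$ be Galois stable subspaces of $V_s\otimes k$. They are defined over some $\mathbb F_q$, with $q=p^r$. Choose an $\mathbb F_q$-rational vector $h\in V''\setminus V'$. We claim that some $\xi\in\widehat Q_s$ annihilates $V'$ and satisfies $v(\langle\xi,h\rangle)\le0$.

The annihilator of $V'$ in $\widehat Q_s$ is stable under $C^r$. Its values on $h$ form a finitely generated $k[[y]]$-module $\Lambda\subset\mathbb L$, which is stable under $C^r$. This module is nonzero by Lang's theorem and Galois descent.

Since $y$ is a $p$-basis of $\mathbb L$, every $\eta\in\mathbb L$ satisfies
$$\eta=\sum_{0\le\alpha_l<q}y^\alpha\,C^r\big((y_1\cdots y_e)^{q-1}y^{-\alpha}\eta\big)^q .$$
So the least valuation $\mu$ on $\Lambda$ satisfies $\mu\ge q\mu$. Thus $\mu\le0$, which proves the claim.

*Step 3: passing to the limit.* Suppose that the theorem fails, and pass to an ultraproduct. For a family of Galois stable subspaces $V'_s$, let $\mathcal N(V'_s)\subset\widehat{\mathcal N}_s$ be the annihilator of $\kappa(V'_s)$. Let $\mathcal N(V')\subset\widehat{\mathcal N}$ be the module of limits of its elements, where limits are taken modulo each power of $(y)$.

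Choose a nonzero function $g$ such that the operators $g\,\partial/\partial y_l$ preserve $\mathcal O_Z$ and $\mathcal N$. They act continuously, and they preserve $\mathcal N(V'_s)$ because $\kappa$ takes horizontal values. Hence $\mathcal N(V')\otimes K_z$ is a subconnection of $\mathcal H^\vee\otimes K_z$.

Suppose that $V'_s\subsetneq V''_s$ for almost all $s$. Take $h_s$ and $\xi_s$ from Step 2, and let $\xi$ be the limit of the $\xi_s$. Then $\xi$ lies in $\mathcal N(V')$. It also lies in $\widehat Q\subset(\mathcal H/\mathcal U)^\vee\otimes K_z$.

We claim that $\xi\notin\mathcal N(V'')\otimes K_z$. Otherwise $\phi\xi\in\mathcal N(V'')$ for some nonzero $\phi\in\mathbb C[[y]]$. Write $\phi$ as a limit of power series $\phi_s$. For each $a$ and almost all $s$, we have $\operatorname{ord}\phi_s=\operatorname{ord}\phi$ and
$$\phi_s\xi_s\in\mathcal N(V''_s)+(y)^a\widehat{\mathcal N}_s .$$
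Pairing with $\kappa(h_s)$ and using (6.1) gives $\operatorname{ord}\phi\ge a-\gamma$. This is false for large $a$.

Thus a strict chain of subrepresentations gives a strict chain of the same length of subconnections of $(\mathcal H/\mathcal U)^\vee\otimes K_z$. This contradicts our assumption. ∎

We return to the variety $X$ and the modules $M$ and $M_s$ of Section 5, with no hypothesis on the singularities.

**Theorem 6.2.** *Let $Z$ be an irreducible component of $\operatorname{Sing}X$ through the origin, and fix a branch of $Z$ at the origin. For general $s$, the number of composition factors of $\widehat{M_s}$ whose support is this branch is at most the corresponding number for $\widehat M$.*

*Proof.* If $Z$ is a point, this follows from the proof of Theorem 5.2. So let $e=\dim Z\ge1$. The branch corresponds to a point $z$ of the normalization of $Z$, and its fraction field is $K_z$.

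Take a resolution of $X$ that is an isomorphism over the smooth locus. We choose it so that, over a dense open set $U\subset Z$, the reduced preimage $E$ of $Z$ is a divisor with relative simple normal crossings. Put $i=j-e-1$; we may assume $j\le d$.

Let $\mathcal H_w$ be the cohomology, in position $i-w$, of the complex formed by $H^w$ of the strata of $E$ over $U$. Let $\mathcal U_w\subset\mathcal H_w$ be as in Theorem 6.1. By [Del74], $\mathcal H_w=\operatorname{Gr}^W_wH^i(E/U)$.

*Characteristic $p$.* Apply Step 2 of the proof of Theorem 4.1 at the generic point $\eta$ of $Z_s$, with $Z$ in place of $\Gamma$. It shows that $Q^j$ is, at $\eta$ and up to nilpotents, dual to the reduced cohomology $\widetilde H^i(E_\eta,\mathcal O)$. By Lemma 2.1, the number we want is the length of $\widetilde H^i(E_{\bar\eta},\mathbb F_p)\otimes k$ over $K_{z,s}$.

For $i>0$, the Mayer–Vietoris spectral sequence and Theorem 6.1 bound this length by
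$$\sum_w\operatorname{length}\big((\mathcal H_w/\mathcal U_w)\otimes K_z\big).\tag{6.2}$$

*Characteristic zero.* Let $L$ be the link of a transversal slice to $Z$. Under the Riemann–Hilbert correspondence, $M$ corresponds to the $j$-th perverse cohomology sheaf of $\mathbb C_X$. Its factors with support $Z$ therefore make up the local system $\widetilde H^i(L)$, up to duality.

Since $i<d-e$, the map $H^i(E)\to H^i(L)$ is surjective. Its kernel is the image of cohomology with supports in $E$, which lies in the first step of the Hodge filtration [PS08, Chapter 6]. Hence $\operatorname{Gr}^W_wH^i(L)$ surjects onto $\mathcal H_w/\mathcal U_w$. By Kashiwara's equivalence, for $i>0$ the number of factors of $\widehat M$ on the branch is at least (6.2).

For $i=0$, passing to reduced cohomology removes one trivial factor on each side. For $i<0$, there are no such factors in characteristic $p$. ∎

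## References

[BB11] M. Blickle and G. Böckle, *Cartier modules: finiteness results*, J. Reine Angew. Math. 661 (2011).

[Bit20] T. Bitoun, *Length of local cohomology in positive characteristic and ordinarity*, Int. Math. Res. Not. (2020).

[Bli01] M. Blickle, *The intersection homology D-module in finite characteristic*, thesis, arXiv:math/0110244.

[Bli04] M. Blickle, *The intersection homology D-module in finite characteristic*, Math. Ann. 328 (2004).

[BMS08] M. Blickle, M. Mustaţă and K. Smith, *Discreteness and rationality of F-thresholds*, Michigan Math. J. 57 (2008).

[Del71], [Del74] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS 40 (1971), 44 (1974).

[Fal89] G. Faltings, *Crystalline cohomology and p-adic Galois representations*, in Algebraic Analysis, Geometry, and Number Theory, 1989.

[Har01] N. Hara, *Geometric interpretation of tight closure and test ideals*, Trans. Amer. Math. Soc. 353 (2001).

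[HK94] O. Hyodo and K. Kato, *Semi-stable reduction and crystalline cohomology with logarithmic poles*, Astérisque 223 (1994).

[HTT08] R. Hotta, K. Takeuchi and T. Tanisaki, *D-modules, Perverse Sheaves, and Representation Theory*, Birkhäuser, 2008.

[HW26] R. E. Hunter and E. E. Witt, *Frobenius stability and the D-module structure of local cohomology*, arXiv:2612.02648.

[Igu58] J. Igusa, *Class number of a definite quaternion with prime discriminant*, Proc. Nat. Acad. Sci. 44 (1958).

[Ill90] L. Illusie, *Réduction semi-stable et décomposition de complexes de de Rham à coefficients*, Duke Math. J. 60 (1990).

[Kat73] N. Katz, *p-adic properties of modular schemes and modular forms*, Lecture Notes in Math. 350, 1973.

[KKMS73] G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, *Toroidal Embeddings I*, Lecture Notes in Math. 339, 1973.

[KMSZ18] M. Katzman, L. Ma, I. Smirnov and W. Zhang, *D-module and F-module length of local cohomology modules*, Trans. Amer. Math. Soc. 370 (2018).

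[Lyu97] G. Lyubeznik, *F-modules: applications to local cohomology and D-modules in characteristic p > 0*, J. Reine Angew. Math. 491 (1997).

[NW14] L. Núñez-Betancourt and E. E. Witt, *Generalized Lyubeznik numbers*, Nagoya Math. J. 215 (2014).

[Ogu01] A. Ogus, *On the Hasse locus of a Calabi–Yau family*, Math. Res. Lett. 8 (2001).

[PS08] C. Peters and J. Steenbrink, *Mixed Hodge Structures*, Springer, 2008.

[Sch10] H. Schoutens, *The Use of Ultraproducts in Commutative Algebra*, Lecture Notes in Math. 1999, 2010.

[Smi97] K. Smith, *F-rational rings have rational singularities*, Amer. J. Math. 119 (1997).

[Smi00] K. Smith, *The multiplier ideal is a universal test ideal*, Comm. Algebra 28 (2000).

[Ste76] J. Steenbrink, *Limits of Hodge structures*, Invent. Math. 31 (1976).
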